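\documentclass[fontsize=11pt,a4paper,DIV=15]{scrartcl}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\def\AA{\mathcal{A}}
\def\Nsix{\mathcal{N}_6^\Delta}
\def\C{\mathbb{C}}
\def\RS{\widehat{\mathbb{C}}}
\def\SL{\mathrm{SL}_2(\mathbb{C})}
\def\qedclaim{\hfill$\triangle$\smallskip}

\title{Arrangements of Circles:\\ The Minimum Number of Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unbaum conjectured that $n$ pairwise intersecting pseudocircles which form
no digon determine at least $2n-4$ triangular cells. Felsner and Scheucher
refuted this, and the minimum for simple arrangements is now known to be
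$\lceil 4n/3\rceil$. For arrangements of proper circles the statement remained
open as the Weak Gr\"unbaum Conjecture.

We disprove the Weak Gr\"unbaum Conjecture for every $n\ge 11$ and determine the
minimum up to an additive constant. For $n\ge5$, the least number of triangles
in a simple digon-free arrangement of $n$ pairwise intersecting circles lies
between $\lceil 3n/2\rceil-1$ and $\lfloor 3n/2\rfloor+1$.

The lower bound is a special case of the inequality $p_2+2p_3\ge 3n-2$ for the
numbers $p_2$ of digons and $p_3$ of triangles. This inequality holds for all
simple arrangements of $n\geq2$ pairwise intersecting circles and is tight for
every~$n$. In the proof each circle is moved by its own M\"obius transformation,
and the transformations vary along a complex algebraic curve.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

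Counting triangles is one of the oldest topics in the theory of arrangements.
Levi~\cite{Levi} found at least $n$ triangles in every nontrivial arrangement of
$n$ pseudolines in the projective plane. In the Euclidean plane, $n$ lines in
general position form at least $n-2$ triangles. This is known as Roberts'
theorem; see~\cite{Shannon,Belov,Gr98} for proofs and~\cite{FK} for the extension
to pseudolines. Gr\"unbaum~\cite{Gr72} raised the corresponding questions for
circles and pseudocircles. To discuss them we need a few definitions.

An \emph{arrangement of pseudocircles} is a finite family of simple closed curves
on the sphere, any two of which are disjoint or meet in exactly two points, at
which they cross. An arrangement is called
\begin{description}
\item[\emph{simple},] if every point lies on at most two of the curves.
\item[\emph{intersecting},] if every two of the curves cross.
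\item[\emph{digon-free},] if no cell has exactly two crossings on its boundary.
\item[\emph{circularizable},] if some homeomorphism of the sphere turns all the
curves into circles.
\end{description}
All arrangements in this paper are simple, unless we say otherwise. We identify
the sphere with $\RS=\C\cup\{\infty\}$, so that M\"obius transformations map
circles to circles.

The crossings cut the curves into \emph{edges}, and the \emph{cells} are the
components of the complement of the curves. We write $p_k(\AA)$ for the number of
cells of $\AA$ with $k$ crossings on the boundary. For $k=2,3,4$ these cells are
the \emph{digons}, \emph{triangles}, and \emph{quadrangles}. Digons and triangles
together are the \emph{small cells}. The edges of a small cell lie on pairwise
different curves.

Conjecture~3.7 of Gr\"unbaum~\cite{Gr72} asserts that $p_3\ge 2n-4$ in every
digon-free intersecting arrangement of $n$ pseudocircles. Snoeyink and
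Hershberger~\cite{SH} proved that, in an intersecting arrangement, each
pseudocircle bounds at least two small cells on each of its two sides. In the
digon-free case this gives $p_3\ge 4n/3$. Gr\"unbaum's conjecture was refuted by
Felsner and Kriegel~\cite{FK} with non-simple arrangements, and then by Felsner
and Scheucher~\cite{FS} with simple arrangements that have fewer than $16n/11$
triangles. Finally, Felsner, Roch, and Scheucher~\cite{FRS} attained
$p_3=\lceil 4n/3\rceil$ for all $n\ge 6$.

These simple counterexamples contain a certain arrangement $\Nsix$ of six
pseudocircles, which is not circularizable~\cite{FScirc}. This observation led to
the \emph{Weak Gr\"unbaum Conjecture} of~\cite{FS}: \emph{the bound
$p_3\ge 2n-4$ holds for digon-free intersecting arrangements of circles.} It was
verified by computer for $n\le 9$ in~\cite{FS}. It is restated as an open problem
in~\cite{FRS}, where arrangements of pseudocircles with $\lceil 5n/3\rceil+2$
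triangles and without a copy of $\Nsix$ are constructed. As far as we know, the
best general lower bound for circles was still $4n/3$, and no counterexample with
circles was known.

We show that the answer for circles is neither $2n$ nor $4n/3$, but $3n/2$, with
an error of at most~$1$ (Theorem~\ref{thm:main}). In Section~\ref{sec:few} we
construct arrangements of circles with at most $\lfloor 3n/2\rfloor+1$ triangles.
They violate the Weak Gr\"unbaum Conjecture for all $n\ge 11$. In
Subsection~\ref{ssec:digons} we allow digons. There the result is exact: the
minimum of $p_2+2p_3$ over all intersecting arrangements of $n$ circles is $3n-2$
(Theorem~\ref{thm:digons}).

Section~\ref{sec:lower} contains the proof of the inequality
$p_2+2p_3\geq 3n-2$, and with it the lower bound for digon-free arrangements. The
exact minimum number of triangles in the digon-free case remains open. We expect
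that the construction is optimal, see Conjecture~\ref{conj:exact}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intersecting Arrangements of Circles with few Triangles}
\label{sec:few}

Let $t(n)$ be the minimum number of triangles in a digon-free intersecting
arrangement of $n$ circles. Our main result is the following.

\begin{theorem}\label{thm:main}
The function $t$ satisfies
\begin{enumerate}[(i)]
\item $t(n)\le \lfloor \frac32 n\rfloor+1$ for all $n\ge 5$.
\item $t(n)\ge \lceil \frac32 n\rceil-1$ for all $n\ge 3$.
\end{enumerate}
\end{theorem}

For $n\ge 11$ we have $\lfloor 3n/2\rfloor+1<2n-4$, so (i) disproves the Weak
Gr\"unbaum Conjecture. For instance, there are $11$ circles with at most $17$
triangles. In view of the computations in~\cite{FS}, the only value of $n$ for
which the bound $2n-4$ is undecided is $n=10$. For $n\ge 11$ we also have
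$\lceil 4n/3\rceil<\lceil 3n/2\rceil-1$. Hence, by~(ii), in this range no
digon-free intersecting arrangement of pseudocircles with the minimum number of
triangles is circularizable.

In this section we prove~(i). We repeatedly replace a circle by a thin bundle of
circles. For pseudocircles, such replacements are the basis of the constructions
in~\cite{FS} and~\cite{FRS}. With circles, the crossings within a bundle can no
longer be placed freely. The task is to find a placement which is realizable,
saves triangles, and can be repeated.

Let $C$ be a circle of an intersecting arrangement $\AA$ of $n\ge2$ circles.
After a M\"obius transformation, $C$ is the unit circle. For an affine function
$f\colon\mathbb{R}^2\to\mathbb{R}$ and small $\varepsilon>0$, the set
\[
  C_f=\{z : |z|^2=1+\varepsilon f(z)\}
\]
is a circle close to $C$. The common points of $C_f$ and $C_g$ are the points of
$C_f$ on the line $\{f=g\}$. Now let $f_1,\dots,f_k$ be affine functions such
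that each set $\{f_i=f_j\}$, $i<j$, is a line which meets $C$ in two points.
Suppose that these $k(k-1)$ points are distinct and that none of them is a
crossing of~$\AA$. If $\varepsilon$ is small enough, then replacing $C$ by the
\emph{bundle} $C_{f_1},\dots,C_{f_k}$ gives a simple intersecting arrangement of
$n+k-1$ circles. It has the following structure.
\begin{itemize}
\item The circles of the bundle cross each other once near each of the $k(k-1)$
points. We call these crossings \emph{twists}, and we say that a twist is
\emph{at} the edge of $C$ which contains the corresponding point.
\item Each crossing of $C$ with another circle becomes a \emph{rung}, that is, a
short arc of the other circle which traverses the whole bundle. The rungs cut the
bundle into \emph{pieces}, one for each edge of~$C$. In a piece without twists
all cells are quadrangles.
\item The cells outside the bundle correspond to the cells of $\AA$. A twist at
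$e$ between the two outermost circles adds one crossing to the cell on the outer
side of~$e$. A twist at $e$ between the two innermost circles does the same for
the cell on the inner side. Otherwise the numbers of crossings do not change.
\end{itemize}

\begin{lemma}\label{lem:double}
Let $\AA$ be a digon-free intersecting arrangement of $n$ circles. Let $e_1,e_2$
be two edges of one circle, each of which bounds a triangle. Then there is a
digon-free intersecting arrangement of $n+1$ circles with at most $p_3(\AA)+2$
triangles.
\end{lemma}

\begin{proof}
Take $k=2$, and let $\{f_1=f_2\}$ be a line through an interior point of $e_1$
and an interior point of~$e_2$. The pieces of $e_1$ and $e_2$ consist of two
triangles each. The two given triangles are different, since a triangle has at
most one edge on a given circle. Both gain a crossing, so they are no longer
triangles. No digon is created.
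\end{proof}

With three circles in the bundle we can do better. Call three distinct edges
$e_1,e_2,e_3$ of one circle a \emph{good triple} if each of them bounds a triangle
and $e_1,e_2$ are consecutive on the circle.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.55,baseline=0pt]
  \draw (0,0) circle (1);
  \draw[line width=1.6pt] (10:1) arc (10:170:1);
  \draw[line width=1.6pt] (230:1) arc (230:310:1);
  \draw (-0.866,0.5)--(0.866,0.5);
  \draw (0.132,0.991)--(-0.382,-0.924);
  \draw (-0.132,0.991)--(0.382,-0.924);
  \foreach \a in {10,90,170,230,310} \fill (\a:1) circle (0.045);
  \node at (90:1.2) {$v$};
  \node at (130:1.22) {$e_1$};
  \node at (50:1.22) {$e_2$};
  \node at (270:1.2) {$e_3$};
  \node at (0.2,0.36) {$q$};
\end{tikzpicture}
\hspace{1cm}
\begin{tikzpicture}[scale=0.78,baseline=22pt]
  \foreach \x in {0,3,7.5}{
    \fill[black!20] (\x,1)--(\x+0.5,1)--(\x+1,1.5)--(\x+0.5,2)--(\x,2)--cycle;
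    \fill[black!20] (\x+3,0)--(\x+2.5,0)--(\x+2,0.5)--(\x+2.5,1)--(\x+3,1)--cycle;
  }
  \foreach \x in {0,3,6,7.5,10.5} \draw (\x,-0.5)--(\x,2.5);
  \draw[thick,red] (-0.5,2)--(0.5,2)--(2.5,0)--(4.5,0)--(5.5,1)--(8,1)--(9,2)--(11,2);
  \draw[thick,blue] (-0.5,1)--(0.5,1)--(1.5,2)--(3.5,2)--(5.5,0)--(9,0)--(10,1)--(11,1);
  \draw[thick,green!50!black] (-0.5,0)--(1.5,0)--(2.5,1)--(3.5,1)--(4.5,2)--(8,2)--(10,0)--(11,0);
  \node at (1.5,-0.7) {$e_1$};
  \node at (4.5,-0.7) {$e_2$};
  \node at (9,-0.7) {$e_3$};
  \node at (3,2.85) {$A$};
\end{tikzpicture}
\caption{The construction in Lemma~\ref{lem:triple}. Left: the three concurrent
lines. Right: the bundle, cut open and straightened. Rungs are vertical and the
six new triangles are shaded.}
\label{fig:triple}
\end{figure}

\begin{lemma}\label{lem:triple}
Let $\AA$ be a digon-free intersecting arrangement of $n$ circles with a good
triple $e_1,e_2,e_3$. Let $\tau\ge3$ be the number of triangles bounded by one of
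these three edges. Then there is a digon-free intersecting arrangement $\AA'$ of
$n+2$ circles with
\[
   p_3(\AA')=p_3(\AA)+6-\tau,
\]
and $\AA'$ again has a good triple.
\end{lemma}

\begin{proof}
Let $C$ be the circle containing the triple, taken as the unit circle, and let
$v$ be the common endpoint of $e_1$ and~$e_2$. Choose an interior point $w$ of
$e_3$, and a line $\ell_3$ through an interior point of $e_1$ and an interior
point of~$e_2$. This line separates $v$ from~$w$, so it meets the chord $vw$ in a
point $q$ inside~$C$. Rotate the line $vw$ slightly about $q$, once in each
direction. We obtain a line $\ell_1$ which meets $e_1$ and $e_3$, and a line
$\ell_2$ which meets $e_2$ and~$e_3$. Thus each $e_i$ contains in its interior
exactly two of the six points in which the three lines meet~$C$; see
Figure~\ref{fig:triple}.

Since the lines are concurrent, there are nonzero affine functions $h_1,h_2,h_3$
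with $\ell_i=\{h_i=0\}$ and $h_1+h_2+h_3=0$. Put $f_1=0$, $f_2=h_3$, and
$f_3=-h_2$. The sets $\{f_i=f_j\}$ are exactly the lines $\ell_1,\ell_2,\ell_3$.
Let $\AA'$ arise from $\AA$ by replacing $C$ with the corresponding bundle.

Call a twist \emph{outer} if it exchanges the two outermost circles of the
bundle, and \emph{inner} otherwise. As $q$ lies inside $C$, consecutive twists
come from different lines, so they exchange different pairs of circles. Hence
outer and inner twists alternate. Traverse $C$ in the direction in which $e_2$
follows~$e_1$. Each $e_i$ then carries one twist of each kind, in the same order
for all~$i$. We assume that the outer twist comes first; the other case is
symmetric.

The piece of $e_i$ has four cells. Between the two outer circles we see a
triangle followed by a quadrangle. Between the two inner circles we see a
quadrangle followed by a triangle. So the bundle contains six triangles and no
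digon. Outside the bundle, the cells on both sides of $e_1,e_2,e_3$ gain
crossings, and all other cells keep their size. Therefore $\AA'$ is digon-free
and has $p_3(\AA)+6-\tau$ triangles.

It remains to find a good triple. Let $A$ be the circle which crosses $C$ at~$v$.
The rung at $v$ consists of two consecutive edges of~$A$. The outer one bounds a
triangle in the piece of $e_2$ and a quadrangle in the piece of~$e_1$. The inner
one bounds a triangle in the piece of $e_1$ and a quadrangle in the piece
of~$e_2$. These two edges account for only two triangles, whereas $A$ bounds at
least four by~\cite{SH} (see also Lemma~\ref{lem:two} below). Hence a third edge
of $A$ bounds a triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Start with three mutually orthogonal great circles. All eight cells are
triangles, and three consecutive edges of one circle form a good triple with
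$\tau=6$. Lemma~\ref{lem:triple} yields an arrangement of $5$ circles with $8$
triangles and a good triple. Every further application adds two circles and at
most three triangles. For odd $n\ge5$ we obtain an arrangement with a good triple
and at most
\[
  8+\tfrac32(n-5)=\tfrac12(3n+1)=\lfloor\tfrac32n\rfloor+1
\]
triangles. For even $n\ge6$ we apply Lemma~\ref{lem:double} to the arrangement of
$n-1$ circles. The result has at most $\frac12(3n-2)+2=\frac32n+1$ triangles.
\end{proof}

The two bounds of Theorem~\ref{thm:main} differ by $1$ for odd $n$ and by $2$ for
even~$n$, and we have not been able to close this gap. The computer results
of~\cite{FS} give $t(5)\ge 8$ and $t(9)\geq 14$. So the upper bound is the true
value in these two cases, which suggests:

\begin{conjecture}\label{conj:exact}
For all $n\ge5$ we have $t(n)=\lfloor 3n/2\rfloor+1$.
\end{conjecture}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
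\subsection{Intersecting Arrangements with Digons}
\label{ssec:digons}

If digons are allowed and a digon counts as half a triangle, then the minimum can
be determined exactly.

\begin{theorem}\label{thm:digons}
Every intersecting arrangement $\AA$ of $n\ge2$ circles satisfies
\[
   p_2(\AA)+2p_3(\AA)\ \ge\ 3n-2 .
\]
For every $n\ge2$ there is an arrangement for which equality holds.
\end{theorem}

Setting $p_2=0$ gives Theorem~\ref{thm:main}(ii). The inequality is proved in
Section~\ref{sec:lower}. Here we show that it cannot be improved.

\begin{proof}[Proof of tightness]
Call $p_2+2p_3$ the \emph{weight} of an arrangement. Two crossing circles form
four digons, so their weight is $4=3\cdot2-2$. Given an arrangement and an edge
$e$, replace the circle containing $e$ by a bundle of two circles with both
twists at~$e$. The piece of $e$ consists of a triangle, a digon, and a triangle,
which adds $5$ to the weight. The two cells along $e$ gain two crossings each, so
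afterwards neither is small. In the first step these two cells are digons. In all
later steps we choose $e$ on the boundary of a triangle. In both cases we lose
weight at least~$2$. Thus each step adds one circle and at most $3$ to the
weight, and we obtain $n$ circles of weight at most $3n-2$.
\end{proof}

Theorem~\ref{thm:digons} gives a test for non-circularizability which only
requires counting cells: an intersecting arrangement of pseudocircles with
$p_2+2p_3<3n-2$ is not circularizable. The theorem also bears on the conjecture
from~\cite{FS} that every intersecting arrangement of $n\geq3$ pseudocircles has
at least $n-1$ triangles. It confirms this bound for all arrangements of circles
with at most $n+1$ digons.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Lower Bound}
\label{sec:lower}

Our model is Belov's proof of Roberts' theorem~\cite{Belov,Gr98}; see
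also~\cite{Shannon} for a linear algebra argument. If there are too few triangles,
then the lines can be translated so that all triangles keep their size, and yet
some triangle has to collapse. A deformation which forces a small cell to
collapse is also used in~\cite{FScirc} to show that $\Nsix$ is not
circularizable.

We replace translations by M\"obius transformations, which gives three complex
parameters per circle. In each small cell we mark a point, and we require the
transformations of the bounding circles to agree at this point. This is one
complex equation for a digon and two for a triangle. The equations are not
linear, so instead of a line of solutions we follow an algebraic curve.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Moving Circles and Pins}

Throughout this section, $\AA=\{C_1,\dots,C_n\}$ is an intersecting arrangement
of $n\ge2$ circles. For a small cell $F$ let $I(F)$ be the set of indices of the
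circles which bound~$F$. So $|I(F)|=2$ for a digon and $|I(F)|=3$ for a triangle.
In every small cell $F$ we fix a point $p_F$, the \emph{pin} of~$F$.

The first lemma uses the insertion argument of~\cite[Section~2]{FS}.

\begin{lemma}\label{lem:contain}
Let $\AA'$ be a subarrangement of $\AA$ with at least two circles. Then every
small cell of $\AA'$ contains a small cell of~$\AA$.
\end{lemma}

\begin{proof}
Insert the missing circles one after the other, and each of them arc by arc. An
arc which traverses a region with $k\le3$ corners splits it into two regions with
$k+4\le7$ corners in total. One of them has at most three corners, and we continue
with this one.
\end{proof}

The next lemma says that the combinatorial structure cannot change as long as no
pin is hit by one of its own circles.

\begin{lemma}\label{lem:motion}
Let the circles $C_i(t)$ and the points $p_F(t)$ depend continuously on
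$t\in[0,1]$, with $C_i(0)=C_i$ and $p_F(0)=p_F$. Suppose that
\[
   p_F(t)\notin C_i(t)\qquad
   \text{for all small cells $F$ of $\AA$, all $i\in I(F)$, and all $t$.}
\]
Then, for every $t$, the circles $C_i(t)$ form a simple intersecting arrangement,
and the points $p_F(t)$ lie in pairwise different cells of it. In particular,
$p_F(t)\notin C_j(t)$ for all $F$ and all~$j$.
\end{lemma}

\begin{proof}
By compactness there is a $\delta>0$ such that the spherical distance between
$p_F(t)$ and $C_i(t)$ is at least $\delta$ for all $F$, all $i\in I(F)$, and
all~$t$.

Call $t$ \emph{regular} if the $n$ circles $C_i(t)$ pairwise cross and no three of
them have a common point. The regular times form an open set containing~$0$. On
an interval of regular times starting at $0$, the arrangement changes by an
isotopy. Each small cell $F$ then evolves into a cell $F(t)$ bounded by the
circles $C_i(t)$, $i\in I(F)$, and these are all the small cells at time~$t$. The
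point $p_F(t)$ never meets the boundary of $F(t)$, so it stays in~$F(t)$.
Moreover, $F(t)$ contains the open spherical cap of radius $\delta$
around~$p_F(t)$. It therefore suffices to show that all times are regular.

Suppose that $t_0$ is the first irregular time. By Lemma~\ref{lem:contain}, for
$t<t_0$ every small cell of every subarrangement contains a cap of
radius~$\delta$. There are two cases.

Assume first that two of the circles do not cross at time~$t_0$. By continuity
they still meet, so they touch or coincide. Then the area of one of the four
digons formed by these two circles tends to $0$ as $t\to t_0$, a contradiction.

Otherwise all pairs cross at time $t_0$, and three circles have a common point.
They pass through it in three different directions. For $t$ slightly smaller than
$t_0$, the subarrangement of these three circles has a triangle near this point,
and its diameter tends to $0$ as $t\to t_0$. This is again a contradiction.
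\end{proof}

As a first application we recover, for circles, the result of Snoeyink and
Hershberger~\cite{SH}.

\begin{lemma}\label{lem:two}
Every circle of $\AA$ bounds at least two small cells on each of its sides.
\end{lemma}

\begin{proof}
Let $D$ be one of the two open discs bounded by $C_i$, and suppose that $D$
contains at most one pin $p_F$ with $i\in I(F)$. Let $p$ be this pin. If there is
none, let $p$ be any point of $D$ which lies on no circle. Shrink $C_i$ within $D$
to a tiny circle around $p$, without passing over $p$, and keep the other circles
and all pins fixed. Lemma~\ref{lem:motion} applies to this motion. But the tiny
circle crosses no other circle, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A Complex Curve of Motions}

We use three standard facts; see for example~\cite{Mumford,Forster}.
\begin{enumerate}[(F1)]
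\item If $m$ polynomials have a common zero $x$ on an irreducible complex affine
variety of dimension $d>m$, then their common zero set contains an irreducible
algebraic curve through~$x$.
\item For every irreducible algebraic curve $Z\subset\C^N$ there are a compact
connected Riemann surface $Y$ and meromorphic functions
$\varphi_1,\dots,\varphi_N$ on $Y$, not all constant, such that
$(\varphi_1,\dots,\varphi_N)$ maps the complement of the set of poles onto~$Z$.
The set of poles is finite and nonempty.
\item A nonconstant holomorphic map from a connected Riemann surface to $\RS$ is
open.
\end{enumerate}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:digons}]
Suppose that $p_2(\AA)+2p_3(\AA)\le 3n-3$. Let $D$ be one of the open discs
bounded by~$C_1$. By Lemma~\ref{lem:two} there are two different small cells
$F_0,F_1\subset D$ which are bounded by~$C_1$. We release the pin of $F_0$ from
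the circle $C_1$, that is, we put
\[
  J(F_0)=I(F_0)\setminus\{1\}\qquad\text{and}\qquad
  J(F)=I(F)\quad\text{for all other small cells $F$.}
\]
All sets $J(F)$ are nonempty. By Lemma~\ref{lem:two}, every index belongs to at
least two of them.

The group $\SL$ acts on $\RS$ by M\"obius transformations. Let $X$ be the set of
all tuples $(g_1,\dots,g_n)\in\SL^n$ with $g_1=\mathrm{Id}$ and
\begin{equation}\label{eq:pins}
  g_i(p_F)=g_j(p_F)\qquad\text{for all small cells $F$ and all $i,j\in J(F)$.}
\end{equation}
If $\hat p\in\C^2$ is a vector of homogeneous coordinates of $p$, then
$g_i(p)=g_j(p)$ is equivalent to the polynomial equation
$\det(g_i\hat p,\,g_j\hat p)=0$. Hence $X$ is defined by
\[
  \sum_F\bigl(|J(F)|-1\bigr)=p_2(\AA)+2p_3(\AA)-1\le 3n-4
\]
equations in $\SL^{n-1}$, which is an irreducible affine variety of dimension
$3n-3$. Moreover, $X$ contains $(\mathrm{Id},\dots,\mathrm{Id})$.

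By (F1) and (F2) there are a compact connected Riemann surface $Y$ and matrices
$g_1(y),\dots,g_n(y)$, with entries meromorphic on $Y$, which have the following
properties. The set $\Sigma\subset Y$ of poles of the entries is finite and
nonempty. For $y\notin\Sigma$ the tuple $(g_1(y),\dots,g_n(y))$ lies in~$X$. At
some point $y_0\notin\Sigma$ all the matrices are the identity.

For $y\notin\Sigma$ define
\[
  C_i(y)=g_i(y)(C_i),\qquad
  q_F(y)=g_i(y)(p_F)\ \text{ for } i\in J(F),\qquad
  h_{j,F}(y)=g_j(y)^{-1}\bigl(q_F(y)\bigr).
\]
By~\eqref{eq:pins}, $q_F(y)$ does not depend on the choice of~$i$. The maps $q_F$
and $h_{j,F}$ are quotients of meromorphic functions, so they extend to
holomorphic maps $Y\to\RS$. Since $g_1=\mathrm{Id}$, we have $C_1(y)=C_1$ and
$h_{1,F}=q_F$, and $q_F$ is constant with value $p_F$ whenever $1\in J(F)$.

Note that $q_{F_0}(y_0)=p_{F_0}\in D$. Let $W$ be the connected component of the
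open set $q_{F_0}^{-1}(D)\subseteq Y$ which contains~$y_0$.

\begin{claim}\label{cl:iso}
For $y\in W\setminus\Sigma$ the circles $C_i(y)$ form a simple intersecting
arrangement, and the points $q_F(y)$ lie in pairwise different cells of it.
\end{claim}
The set $W$ is open and connected and $\Sigma$ is finite. So there is a path from
$y_0$ to $y$ in $W\setminus\Sigma$. Along this path the circles and the points
$q_F$ move continuously, starting from $\AA$ and its pins. If $i\in J(F)$, then
$q_F$ and the $i$-th circle are the images of $p_F$ and $C_i$ under the same
M\"obius transformation, so they never meet. The only other pair $(F,i)$ with
$i\in I(F)$ is $(F_0,1)$, and $q_{F_0}$ avoids $C_1$ because it stays in~$D$. The
claim now follows from Lemma~\ref{lem:motion}.\qedclaim

\begin{claim}\label{cl:omit}
For all $j$, all small cells $F$, and all $y\in W$ we have
$h_{j,F}(y)\notin C_j$.
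\end{claim}
For $y\in W\setminus\Sigma$ this says $q_F(y)\notin C_j(y)$, which holds by
Claim~\ref{cl:iso}. So $h_{j,F}(W)$ contains at most finitely many points
of~$C_j$. If $h_{j,F}$ is not constant, then $h_{j,F}(W)$ is open by~(F3), and
hence it contains no point of~$C_j$. If $h_{j,F}$ is constant, then its value is
$h_{j,F}(y_0)=p_F\notin C_j$.\qedclaim

\begin{claim}\label{cl:poles}
The sets $W$ and $\Sigma$ are disjoint.
\end{claim}
Suppose that an entry of $g_j$ has a pole at $y^*\in W$. Let $s$ be a local
coordinate with $s(y^*)=0$, and let $k\ge1$ be the largest pole order at $y^*$
among the entries of~$g_j$. Then $s^kg_j(y)$ tends to a nonzero matrix $M$ as
$y\to y^*$. Since $\det(s^kg_j)=s^{2k}$, the matrix $M$ has rank one. Let
$a\in\RS$ be the point given by the kernel of $M$, and let $b\in\RS$ be the point
given by its image. Then, as $y\to y^*$,
\begin{equation}\label{eq:forward}
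  g_j(y)(z)\to b\qquad\text{uniformly for $z$ in compact subsets of }
  \RS\setminus\{a\}.
\end{equation}
The inverse of $g_j(y)$ is its adjugate, so $s^kg_j(y)^{-1}$ tends to the adjugate
of~$M$. The kernel of this matrix is the image of $M$, and its image is the kernel
of~$M$. Therefore
\begin{equation}\label{eq:backward}
  g_j(y)^{-1}(z)\to a\qquad\text{for every } z\in\RS\setminus\{b\}.
\end{equation}

The index $j$ belongs to at least two sets $J(F)$, so we can choose $F$ with
$j\in J(F)$ and $p_F\ne a$. By~\eqref{eq:forward} we have
$h_{1,F}(y^*)=q_F(y^*)=b$, and Claim~\ref{cl:omit} gives $b\notin C_1$. In the
same way we can choose $F'$ with $1\in J(F')$ and $p_{F'}\neq b$. The map $q_{F'}$
is constant with value $p_{F'}$. So~\eqref{eq:backward} yields
$h_{j,F'}(y^*)=a$, and Claim~\ref{cl:omit} gives $a\notin C_j$.

Since $a\notin C_j$, we may apply~\eqref{eq:forward} to the compact set~$C_j$. It
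shows that the circle $C_j(y)$ shrinks to the point $b$ as $y\to y^*$. Since
$b\notin C_1$, the circles $C_j(y)$ and $C_1$ are disjoint for all $y\neq y^*$
close to~$y^*$. This contradicts Claim~\ref{cl:iso}.\qedclaim

As $\Sigma$ is nonempty, Claim~\ref{cl:poles} shows that $W\ne Y$. Hence $q_{F_0}$
is not constant, and $q_{F_0}(W)$ is an open subset of $D$ by~(F3). It is also
closed in~$D$. Indeed, let $y_1,y_2,\ldots\in W$ with $q_{F_0}(y_r)\to z\in D$.
Since $Y$ is compact, a subsequence converges to some $y\in Y$, and
$q_{F_0}(y)=z$. Thus $y$ lies in $q_{F_0}^{-1}(D)$ and in the closure of the
component $W$, so $y\in W$. Because $D$ is connected, we conclude that
$q_{F_0}(W)=D$.

In particular, there is a point $y\in W$ with $q_{F_0}(y)=p_{F_1}$. By
Claim~\ref{cl:poles} we have $y\notin\Sigma$, and $1\in J(F_1)$ gives
$q_{F_1}(y)=p_{F_1}$. So the points $q_{F_0}(y)$ and $q_{F_1}(y)$ coincide, which
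contradicts Claim~\ref{cl:iso}. This proves Theorem~\ref{thm:digons}, and with it
Theorem~\ref{thm:main}(ii).
\end{proof}

The proof makes no use of the absence of digons, and in this generality it is
sharp. Conjecture~\ref{conj:exact} amounts to the stronger inequality
$2p_3\ge 3n+1$ for digon-free arrangements, so it needs an additional idea.
Simplicity is essential in Lemma~\ref{lem:motion}. We do not know whether
non-simple digon-free intersecting arrangements of circles also have at least
$3n/2-O(1)$ triangles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
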